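\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\let\ul\underline
\let\ol\overline
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\brk}{Brk}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ch}{char}

\title{Density versus existence of solutions for systems of forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

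\begin{document}

\begin{abstract}
Let $K$ be an infinite field over which diagonal forms of degree $k$ in more than $\phi_k$ variables have nontrivial zeros. We prove that the rational zeros of $s$ forms of degree $d$ over $K$ are Zariski dense once the Birch rank exceeds $2(2s)^{2^{d-1}}\prod_{k=2}^d(\phi_k+1)^{2^{k-2}}.$ This is at most Wooley's bound for the existence of a single nontrivial zero of $3s$ forms. It improves a theorem of Lampert, replacing $(1+\sqrt5)^d$ by $2^d$ in the exponent and removing all assumptions on the characteristic. In characteristic zero or greater than $d$ we also bound the density threshold of a given field in terms of its existence thresholds. For $C_i$ fields this lowers the exponent of $s$ from $2^{d-1}$ to $d.$
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an infinite field and let $\ul f=(f_1,\ldots,f_s)$ be forms of common degree $d\ge2$ in $K[x_1,\ldots,x_n].$ We compare two questions about the zero locus $Z(\ul f)\subset\A^n$: whether it has a nonzero $K$-point, and whether its $K$-points are Zariski dense. Algebraic sets and their dimensions are always taken over $\ol K.$ The field enters through its diagonal equations.

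\begin{definition}
We write $\phi_k=\phi_k(K)$ for the supremum of those $n$ for which some form $a_1x_1^k+\ldots+a_nx_n^k$ over $K$ has no nontrivial zero in $K^n.$
\end{definition}

A \emph{Brauer field} is one for which every $\phi_k$ is finite. We assume throughout that $\phi_2,\ldots,\phi_d$ are finite.

\subsection{Existence of solutions}
Brauer \cite{Brauer} showed that $Z(\ul f)$ has a nonzero $K$-point when $n$ is large in terms of $d,s,\phi_2,\ldots,\phi_d.$ Leep and Schmidt \cite{LS} made the dependence on $s$ polynomial. As far as we know, the best explicit bound for general Brauer fields is still the following one from \cite{Wooley}.

\begin{theorem}[Wooley]\label{thm:Wooley}
There is a nonzero $K$-point on $Z(\ul f)$ if $n$ exceeds
\[
V_{d,s}=2s^{2^{d-1}}\phi_d^{2^{d-2}}\prod_{k=2}^{d-1}(\phi_k+1)^{2^{k-2}}.
\]
\end{theorem}

\subsection{Density of solutions}
For density, the number of variables has to be replaced by a notion of rank.

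\begin{definition}
The \emph{Birch rank} $\brk(F)$ of a form $F$ of degree at least two is the codimension of $(x:\nabla F(x)=0).$ Its \emph{strength} $\str(F)$ is the least number of forms over $K,$ of positive degree less than $\deg F,$ which generate an ideal containing $F.$ For a system we set
\[
\brk(\ul f)=\min_{0\ne a\in\ol K^s}\brk\Big(\sum_j a_jf_j\Big),\qquad \str(\ul f)=\min_{0\ne a\in K^s}\str\Big(\sum_j a_jf_j\Big).
\]
\end{definition}

The product rule gives $\brk(F)\le2\str(F).$ Bik, Draisma and Snowden \cite{BDS} proved that systems of sufficiently large strength have dense $K$-points. Their argument uses regularization and gives no usable constant. An explicit bound was found by Lampert \cite[Theorem 1.7]{Lampert}, and it serves as a base case in the work of Lampert, Snowden and Ziegler \cite{LSZ}.

\begin{theorem}[Lampert]\label{thm:Lampert}
Suppose that $\ch K=0$ or $\ch K>d,$ and let $\varphi=\frac{1+\sqrt5}{2}.$ The $K$-points of $Z(\ul f)$ are Zariski dense if
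\[
\brk(\ul f)>s^{2^{d-1}}2^{(2\varphi)^{d-2}}\prod_{k=2}^d(\phi_k+11)^{2^{d-2}(\varphi^{d-k-1}+2^{k-d})+4}.
\]
\end{theorem}

When $s$ and the $\phi_k$ are bounded, the logarithm of this bound has order $(1+\sqrt5)^d,$ whereas $\log V_{d,s}$ has order $2^d.$ Our main result closes this gap, in every characteristic.

\begin{theorem}\label{thm:main}
Let
\[
B_{d,s}=2(2s)^{2^{d-1}}\prod_{k=2}^d(\phi_k+1)^{2^{k-2}}.
\]
The $K$-points of $Z(\ul f)$ are Zariski dense in each of the following cases:
\begin{enumerate}
\item $\brk(\ul f)>B_{d,s},$ with $K$ of any characteristic, perfect or not;
\item $\str(\ul f)>B_{d,s}/2,$ and $\ch K=0$ or $\ch K>d.$
\end{enumerate}
\end{theorem}

The number $B_{d,s}$ is smaller than the bound of theorem \ref{thm:Lampert} for all values of the parameters. Since $4(\phi_d+1)\le9\phi_d,$ we have
\[
B_{d,s}\le V_{d,3s}.
\]
A substantially better bound of this kind would also improve theorem \ref{thm:Wooley}, by the following simple converse.

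\begin{proposition}\label{prop:converse}
Fix $d,s,\phi_2,\ldots,\phi_d$ and $B\ge1.$ Suppose that over every field of characteristic zero with these invariants, $\brk(\ul f)>B$ implies density of the rational points of $Z(\ul f).$ Then over every such field, any $s$ forms of degree $d$ in $n\ge B+s$ variables have a nontrivial common zero.
\end{proposition}

As in \cite{Lampert}, density yields surjectivity of polynomial maps.

\begin{corollary}\label{cor:surj}
Let $P_1,\ldots,P_s$ be polynomials of degree $d$ over $K$ whose leading forms have Birch rank greater than $B_{d,s}.$ Then $(P_1,\ldots,P_s):K^n\to K^s$ is onto.
\end{corollary}

\subsection{Density from existence}
Over many fields, solutions exist in far fewer variables than theorem \ref{thm:Wooley} requires. Our second theorem turns such information into a density statement.

\begin{definition}
Let $\nu(r)=\nu_{K,d}(r)$ be the least integer such that any $r$ forms over $K,$ of positive degrees at most $d$ and in more than $\nu(r)$ variables, have a nontrivial common zero.
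\end{definition}

This function is finite by Brauer's theorem. It is nondecreasing, and $\nu(r)\ge r.$

\begin{theorem}\label{thm:transfer}
Suppose that $\ch K=0$ or $\ch K>d.$ Put
\[
m=\nu((d-1)s),\qquad R=s\binom{m+d}{d-1}.
\]
If $\brk(\ul f)>2(d-1)\nu(R),$ then the $K$-points of $Z(\ul f)$ are Zariski dense.
\end{theorem}

\begin{corollary}\label{cor:linear}
Suppose that $\ch K=0$ or $\ch K>d,$ and that $\nu(r)\le cr$ for all $r.$ Then the $K$-points of $Z(\ul f)$ are Zariski dense whenever
\[
\brk(\ul f)>(4cs+8)^d.
\]
If $K$ is a $C_i$ field, one may take $c=\operatorname{lcm}(1,\ldots,d)^i.$
\end{corollary}

Ideally, Birch rank $\nu(s)+O(s)$ would suffice over every infinite field. For $p$-adic fields this is easy: if $\brk(\ul f)>\nu(s)+s,$ then claim \ref{basic} below shows that $Z(\ul f)$ is irreducible with a smooth $K$-point, and the implicit function theorem applies. We have not been able to prove such a bound in general. Nor do we know whether the exponent $2^{d-1}$ in theorems \ref{thm:Wooley} and \ref{thm:main} is optimal.

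\subsection{Examples}
\begin{itemize}
\item If $K$ is closed under taking radicals, then $B_{d,s}=(4s)^{2^{d-1}}.$ So in characteristic zero, the points defined by radicals are dense on every smooth hypersurface of degree $d$ in $\P^N$ with $N\ge2^{2^d}.$
\item If $K=\F_q(t_1,\ldots,t_i)$ with $i\ge1,$ then $B_{d,s}\le(4d^{i+1}s)^{2^{d-1}}$ for all $q$ and $d.$
\item If $K=\C(t_1,\ldots,t_i),$ then corollary \ref{cor:linear} holds with $c=d^i,$ by the Tsen--Lang theorem \cite{Lang}.
\end{itemize}
Special fields admit other methods, which can give much better bounds. See \cite{Skinner} for number fields, \cite{DW} for cubic forms over $\Q_p,$ and \cite{HL} for smooth hypersurfaces over $\F_q(t)$ in large characteristic.

\subsection{Structure of the paper}
Section 2 contains the proofs of the corollaries and of proposition \ref{prop:converse}, followed by the statements of three propositions and an outline of the method. These propositions imply theorems \ref{thm:main} and \ref{thm:transfer}, as we show in section 3. Two geometric lemmas, needed only in small characteristic, are proved in section 4. Sections 5--7 treat the three propositions in turn.

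\section{Proof of corollaries and statement of propositions}

\subsection{Proof of the corollaries and of proposition \ref{prop:converse}}
We use some standard facts, valid in every characteristic (compare \cite[section 4]{Lampert}).

\begin{claim}\label{basic}\mbox{}
\begin{enumerate}
\item If $U$ is a subspace of codimension $c,$ then $\brk(F)-2c\le\brk(F|_U)\le\brk(F).$
\item The locus where the Jacobian of $\ul f$ has rank less than $s$ has codimension at least $\brk(\ul f)-s+1.$ If $\brk(\ul f)>2s,$ then $Z(\ul f)$ is irreducible of codimension $s$ and is not contained in this locus.
\item For a closed cone $C\subset\A^n$ of codimension at least $c,$ some $c$-dimensional subspace defined over $K$ meets $C$ only at the origin.
\end{enumerate}
\end{claim}

\begin{proof}
Let $C$ and $C'$ be the critical loci of $F$ and $F|_U.$ The set $C\cap U$ is cut out by $c$ forms in each of these cones. Hence $|\dim C-\dim C'|\le c,$ which is (1).

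The locus in (2) is the union over $a\in\P^{s-1}$ of the critical loci of $\sum a_jf_j,$ which gives the bound. If $\brk(\ul f)>2s,$ it follows that $Z(\ul f)$ is a complete intersection which is regular in codimension one. It is normal by Serre's criterion and connected since it is a cone, so it is irreducible.

Part (3) holds because the $K$-points of a Grassmannian are dense.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:surj}]
Given $c\in K^s,$ homogenize the $P_j-c_j$ with a new variable $x_0.$ By claim \ref{basic}(1) the resulting system has Birch rank greater than $B_{d,s},$ so its $K$-points are dense. By claim \ref{basic}(2) its zero locus has dimension $n+1-s,$ while the part with $x_0=0$ has dimension $n-s.$ Thus there is a $K$-point with $x_0=1.$
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:linear}]
We have $m+d\le(d-1)(cs+2),$ so $R\le s(3cs+6)^{d-1}.$ The bound follows from theorem \ref{thm:transfer} and the inequality $2(d-1)3^{d-1}\le4^d.$ Over a $C_i$ field, $r$ forms of common degree $D$ in more than $rD^i$ variables have a nontrivial zero \cite{Lang,Nagata}. Replacing forms by their powers, we can arrange that $D=\operatorname{lcm}(1,\ldots,d).$
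\end{proof}

\begin{proof}[Proof of proposition \ref{prop:converse}]
Let $K'$ be the field of Puiseux series in $t$ over $K.$ A nontrivial $K'$-zero of forms over $K[t]$ can be rescaled so that it specializes to a nontrivial $K$-zero at $t=0.$ Also, each element of $K'$ is an element of $K$ times a $k$-th power. These two facts give $\phi_k(K')=\phi_k(K).$

Let $g_j=\sum_{l=1}^nl^jx_l^d$ for $1\le j\le s.$ A nontrivial combination of the $g_j$ has at most $s-1$ vanishing coefficients, so $\brk(\ul g)\ge n-s+1>B.$ By semicontinuity, $\brk(\ul g+\tau\ul f)>B$ for $\tau$ transcendental over $K,$ and therefore $\brk(\ul f+t\ul g)>B.$ As $n>s,$ density provides a nontrivial $K'$-zero of $\ul f+t\ul g.$ It specializes to a nontrivial $K$-zero of $\ul f.$
\end{proof}

\subsection{Three propositions}
Let $p=\ch K$ if this is positive, and $p=1$ otherwise. Let $q_k$ be the largest power of $p$ dividing $k.$ A zero of $\sum b_ix_i^k$ gives a $K^{q_k}$-linear relation among the $b_i,$ so
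\begin{equation}\label{eq:degree}
[K:K^{q_k}]\le\phi_k.
\end{equation}

Let $q$ be a power of $p$ with $r=[K:K^q]$ finite. We write $\Lambda_q$ for the $K$-vector space of additive maps $\lambda:K\to K$ satisfying $\lambda(a^qc)=a\lambda(c).$ A basis $b_1,\ldots,b_r$ of $K$ over $K^q$ determines a basis $\lambda_1,\ldots,\lambda_r$ of $\Lambda_q$ through
\begin{equation}\label{eq:expand}
c=\sum_{i=1}^rb_i\lambda_i(c)^q.
\end{equation}
Fix $0\ne\lambda\in\Lambda_q.$ Since $\sum t_i\lambda(b_ic)=\lambda\big((\sum t_i^qb_i)c\big),$ the maps $c\mapsto\lambda(b_ic)$ are linearly independent. Thus they also form a basis, and
\begin{equation}\label{eq:cyclic}
\Lambda_q=\{c\mapsto\lambda(ac):a\in K\}.
\end{equation}
If $\ch K=0$ or $\ch K>d,$ then only $q=r=1$ occurs below, and $\lambda_1$ may be taken to be the identity.

Now let $k\ge2,$ and let $\ul g$ be a system of forms on $V=K^n$ of positive degrees at most $k.$ Denote by $g_1,\ldots,g_S$ those of degree $k.$ With $q=q_k,$ the \emph{value map} of $\ul g$ is
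\[
\gamma:V\to K^{rS},\qquad\gamma(y)=\big(\lambda_i(g_j(y))\big)_{i,j}.
\]
It vanishes exactly where $g_1,\ldots,g_S$ do, and $\gamma(ay)=a^{k/q}\gamma(y).$

\begin{definition}
For a subspace $L\subset V,$ let $T(L)$ be the set of $y\in V$ at which all forms in $\ul g$ of degree less than $k$ vanish, and such that
\[
g(x+ay)=g(x)+g(ay)\qquad\text{for all }g\in\ul g,\ x\in L,\ a\in K.
\]
\end{definition}

The first proposition says that, after a few orthogonality conditions are imposed, every value which is still attained can be cancelled by a polynomial formula. There is no hypothesis on the rank.

\begin{proposition}[Polynomial sections]\label{prop:section}
Let $2\le k\le d.$ For every subspace $A\subset V$ there are linear subspaces $W\subset T(A)$ and $M\subset K^{rS},$ and a polynomial map $\sigma:M\to W,$ such that
\[
\dim W\le2\phi_kS,\qquad\gamma\circ\sigma=\mathrm{id}_M,\qquad\gamma(T(A+W))\subset M.
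\]
\end{proposition}

\begin{definition}
A system has \emph{size} $(k,S)$ if its forms have positive degrees at most $k,$ and at most $S^{2^{k-j}}$ of them have degree $j,$ for each $j.$
\end{definition}

Set $S_d=s$ and $S_{k-1}=(2\phi_k+2)S_k^2$ for $2\le k\le d.$ Then
\[
4S_1=4s^{2^{d-1}}\prod_{k=2}^d(2\phi_k+2)^{2^{k-2}}=B_{d,s}.
\]
The second proposition says that a form of high rank cannot vanish on the rational zeros of an arbitrary system of lower degree and bounded size.

\begin{proposition}[Nonvanishing]\label{prop:nonvanishing}
Let $\ul g$ have size $(d-1,S_{d-1}),$ let $F$ be a form of degree $d$ over $K,$ and let $0\ne\lambda\in\Lambda_{q_d}.$ If $\lambda\circ F$ vanishes on the $K$-points of $Z(\ul g),$ then $\brk(F)\le4S_1.$ If moreover $\ch K=0$ or $\ch K>d,$ then $\str(F)\le2S_1.$
\end{proposition}

The third proposition is used only for theorem \ref{thm:transfer}. Let $m,R$ be as in that theorem and put $\Delta=2\nu(R).$ For vectors $x_0,\ldots,x_j$ we write $\partial^\alpha=\partial_{x_0}^{\alpha_0}\cdots\partial_{x_j}^{\alpha_j}$ for the iterated directional derivatives.

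\begin{definition}
Let $\cL$ be either empty or a single nonzero linear form. A possibly empty tuple of vectors is \emph{$\cL$-general} if:
\begin{itemize}
\item for each $0\le i\le d-2,$ every nontrivial $\ol K$-linear combination of the $\partial^\alpha f_a$ with $|\alpha|=i$ and $1\le a\le s$ has Birch rank greater than $(d-1-i)\Delta$;
\item the linear forms $\partial^\alpha f_a$ with $|\alpha|=d-1,$ together with $\cL,$ are linearly independent.
\end{itemize}
\end{definition}

\begin{proposition}[Extending general tuples]\label{prop:general}
Suppose that $\ch K=0$ or $\ch K>d.$ Let $0\le j\le m$ and let $(x_0,\ldots,x_{j-1})$ be $\cL$-general. Then $(x_0,\ldots,x_j)$ is $\cL$-general for all $x_j$ outside a closed cone of codimension greater than $\nu(R).$
\end{proposition}

\subsection{Proof idea}
Lowering the degree by orthogonality conditions is the method of \cite{Brauer,LS,Wooley}. From \cite{BDS} we take the plan of choosing a small subspace $A$ which detects a given open set, and then correcting its points using orthogonal planes on which a form looks like $x^{d-1}y.$

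In \cite{Lampert} such a plane is found inside a large diagonal subspace, whose dimension is responsible for the golden ratio. We instead modify a single plane repeatedly, using one orthogonal vector at a time. If this gets stuck, then the plane contains a vector whose value cannot be cancelled by anything orthogonal to the plane. We keep that plane and start again. The values obtained in this way are the coefficients of a diagonal form without nontrivial zeros, so at most $\phi_k$ planes are kept for each equation. We never need the auxiliary systems to have high rank. This is why small characteristic is allowed, where Taylor expansion can destroy Birch rank.

Theorem \ref{thm:transfer} rests on a different observation, familiar from the use of normic forms in \cite{Lang}. If a system has no nontrivial zero and has the largest possible number of variables, then it acquires a zero whatever terms of lower degree are added. We realize such a system as a first derivative of $\ul f$ along a linear subspace of $Z(\ul f).$ Once the subspace is found, this takes only linear algebra.

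\section{Proof of theorems \ref{thm:main} and \ref{thm:transfer}}

We first count the equations defining $T(L).$

\begin{lemma}[Degree-lowering]\label{lem:count}
Let $\ul g$ have size $(k,S_k),$ where $2\le k\le d.$ Suppose that $\dim L\le2\phi_kS_k,$ or that all forms in $\ul g$ have degree $k$ and $\dim L\le(2\phi_k+2)S_k.$ Then $T(L)$ is the set of $K$-zeros of a system of size $(k-1,S_{k-1}).$
\end{lemma}

\begin{proof}
Write $S=S_k$ and $l=\dim L,$ and expand $g(x+ay)$ in $a$ and in coordinates on $L.$ A form of degree $i$ contributes at most $l^{i-j}$ equations of degree $j$ in $y,$ for $1\le j\le\min(i,k-1).$ Put $u=k-j\ge1.$ In the first case, since $2^{u-b}+b\le2^u$ for $0\le b\le u,$ the number of equations of degree $j$ is at most
\[
\sum_{b=0}^uS^{2^{u-b}}(2\phi_kS)^b\le S^{2^u}(2\phi_k+1)^u\le S_{k-1}^{2^{u-1}}.
\]
In the second case it is at most $Sl^u\le S_{k-1}^u\le S_{k-1}^{2^{u-1}}.$
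\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $X=Z(\ul f),$ and let $h$ be a form of positive degree over $\ol K$ which does not vanish on $X.$ Since the closure of $X(K)$ is a cone, it suffices to show that $h$ does not vanish on $X(K).$

Let $q=q_d,$ and let $\gamma:V\to K^{rs}$ be the value map of $\ul f.$ For $w=(w_1,\ldots,w_r)\in(K^{s+1})^r$ put $\pi(w)=\sum b_iw_i^q,$ with powers taken coordinatewise. For any $K$-linear map $\iota:K^{s+1}\to V,$ the components of $\Gamma=\gamma\circ\iota\circ\pi$ are forms of degree $d,$ by lemma \ref{lem:scalars}(1). We claim that we can choose $\iota$ and $w^*\in(\ol K^{s+1})^r$ such that
\begin{equation}\label{eq:witness}
\Gamma(w^*)=0,\qquad h(\iota\pi(w^*))\ne0.
\end{equation}

Suppose first that $q=1.$ Let $X_0$ be a component of $X$ on which $h$ does not vanish, and let $c\le s$ be its codimension. By claim \ref{basic}(3), some $K$-subspace of dimension $c+1$ meets $X_0\cap Z(h)$ only at the origin. This subspace contains a nonzero $\ol K$-point of $X_0,$ and we take it to be the image of $\iota.$

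If $q>1,$ then we are in case (1) of the theorem. Consider the variety of pairs $(\iota,\xi)$ such that $\xi$ is a zero of $\ul f\circ\iota$ at which the Jacobian of $\ul f\circ\iota$ has rank $s,$ and $h(\iota\xi)\ne0.$ It is nonempty by claim \ref{basic}(2). Its projection to the affine space of all $\iota$ is smooth, hence open, so the image contains a $K$-point. Now lemma \ref{lem:scalars}(2) gives \eqref{eq:witness}.

Apply proposition \ref{prop:section} to $\ul f$ and the image $A$ of $\iota.$ Then $\dim(A+W)\le(2\phi_d+2)s,$ so $T(A+W)$ is defined by a system of size $(d-1,S_{d-1}).$ Suppose that $M\ne K^{rs}.$ A nonzero linear form vanishing on $M$ gives $\mu_1,\ldots,\mu_s\in\Lambda_q,$ not all zero, such that $\sum\mu_j\circ f_j$ vanishes on $T(A+W).$ By \eqref{eq:cyclic} this function is $\lambda\circ F,$ where $\lambda\ne0$ and $F$ is a nontrivial $K$-linear combination of the $f_j.$ In both cases of the theorem, this contradicts proposition \ref{prop:nonvanishing}.

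Therefore $M=K^{rs}.$ Since $W\subset T(A),$ we have $\gamma(x+y)=\gamma(x)+\gamma(y)$ for $x\in A$ and $y\in W.$ Hence
\[
\iota\pi(w)+\sigma(-\Gamma(w))\in X(K)\qquad\text{for all }w\in(K^{s+1})^r.
\]
If $h$ vanished on $X(K),$ then $h\big(\iota\pi(w)+\sigma(-\Gamma(w))\big)$ would be the zero polynomial. Taking $w=tw^*$ would give $h(t^q\iota\pi(w^*)+\sigma(0))=0$ for all $t\in\ol K.$ But the coefficient of $t^{q\deg h}$ here is nonzero by \eqref{eq:witness}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:transfer}]
Let $Y$ be the closure of the $K$-points of $X=Z(\ul f),$ and suppose that $Y\ne X.$ By claim \ref{basic}(2), $X$ is irreducible of dimension $n-s,$ so $\dim Y<n-s.$ On the other hand, $Y$ has codimension at most $\nu(s)\le\nu(R),$ by claim \ref{basic}(3).

The hypothesis says that the empty tuple is $\emptyset$-general. By proposition \ref{prop:general} we can therefore choose $x_0\in X(K)$ which is a smooth point of $Y$ and is $\emptyset$-general. Let $\Theta\subset K^n$ be the space of $K$-vectors tangent to $Y$ at $x_0.$ Any linear subspace of $K^n$ which contains $x_0$ and lies in $X(K)$ is contained in $\Theta.$ As $\dim\Theta<n-s,$ some linear form $\ell$ over $K$ vanishes on $\Theta$ and is independent of the $s$ linear forms $\partial_{x_0}^{d-1}f_a.$ So $(x_0)$ is $\{\ell\}$-general.

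Consider systems of forms $G_{a,j}$ over $K$ with $\deg G_{a,j}=j,$ for $1\le a\le s$ and $1\le j\le d-1,$ where zero forms are allowed. Among those without a nontrivial common zero, fix one with the largest number $m'\le m$ of variables. If $E_{a,j}$ are any polynomials over $K$ with $\deg E_{a,j}<j,$ then
\begin{equation}\label{eq:extremal}
\text{the polynomials $G_{a,j}+E_{a,j}$ have a common zero in $K^{m'}.$}
\end{equation}
Indeed, their homogenizations in degree $j$ have a nontrivial zero by maximality, and the new variable cannot vanish there.

We now choose $x_1,\ldots,x_{m'}\in K^n$ successively, so that $(x_0,\ldots,x_j)$ is $\{\ell\}$-general and $\ul f$ vanishes on its span. The latter condition asks that $x_j$ be a zero of the derivatives of $\ul f$ of orders $0,\ldots,d-1$ along $x_0,\ldots,x_{j-1}.$ These are at most $R$ forms of positive degree. We solve them nontrivially in a $K$-subspace of dimension $\nu(R)+1$ which meets the cone of proposition \ref{prop:general} only at the origin. All the $x_j$ lie in $\Theta,$ so $\ell(x_j)=0.$

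Write $t=(t_1,\ldots,t_{m'})$ and $x(t)=\sum_{j\ge1}t_jx_j.$ The coefficients of $(\partial_vf_a)(t_0x_0+x(t)),$ as a form in $(t_0,t),$ are nonzero multiples of the $(\partial^\alpha f_a)(v)$ with $|\alpha|=d-1.$ By linear independence, there is $v\in K^n$ with $\ell(v)=1$ and
\[
(\partial_vf_a)(t_0x_0+x(t))=\sum_{j=1}^{d-1}t_0^{d-1-j}G_{a,j}(t)\qquad(1\le a\le s).
\]
The polynomial $f_a(t_0x_0+x(t)+v)$ has no terms of degree $d,$ and we have just prescribed its terms of degree $d-1.$ Thus
\[
f_a(t_0x_0+x(t)+v)=\sum_{j=1}^{d-1}t_0^{d-1-j}\big(G_{a,j}(t)+E_{a,j}(t)\big),\qquad\deg E_{a,j}<j.
\]
Choose $t$ by \eqref{eq:extremal} and put $y=x(t)+v.$ Then $\ul f$ vanishes on the span of $x_0$ and $y,$ so $y\in\Theta.$ This contradicts $\ell(y)=1.$
\end{proof}

\section{Some geometric results}

\subsection{Restriction of scalars}
Let $q,r,b_i,\lambda_i$ be as in \eqref{eq:expand}. The polynomial map $\pi(w_1,\ldots,w_r)=\sum b_iw_i^q$ is a bijection $(K^n)^r\to K^n.$ For a form $F$ over $K$ and $\lambda\in\Lambda_q,$ put $F^\lambda=\lambda\circ F\circ\pi.$

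\begin{lemma}\label{lem:scalars}\mbox{}
\begin{enumerate}
\item $F^\lambda$ is a form of the same degree as $F.$
\item Let $\xi\in\ol K^n$ be a common zero of forms $F_1,\ldots,F_s$ over $K$ at which their Jacobian has rank $s.$ Then $\xi=\pi(w)$ for some common zero $w\in(\ol K^n)^r$ of all the $F_j^{\lambda_i}.$
\item If $\lambda\ne0$ and $\deg F\ge2,$ then $\brk(F^\lambda)\ge\brk(F).$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F(\sum b_iw_i)=\sum_\alpha c_\alpha w^\alpha.$ Then $F^\lambda(w)=\sum_\alpha\lambda(c_\alpha)w^\alpha,$ which proves (1).

The ring $E=K\otimes_{K^q}\ol K$ is local Artinian, with residue map $c\otimes a\mapsto ca.$ Every element of $E^n$ can be written as $\sum b_i\otimes w_i^q$ with $w\in(\ol K^n)^r,$ and its residue is $\pi(w).$ Applying \eqref{eq:expand} to the $c_\alpha$ gives
\begin{equation}\label{eq:artin}
F\Big(\sum_ib_i\otimes w_i^q\Big)=\sum_ib_i\otimes F^{\lambda_i}(w)^q.
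\end{equation}
By Hensel's lemma, $\xi$ lifts to a common zero of the $F_j$ in $E^n.$ This proves (2).

The formula for $F^\lambda$ shows that its derivative with respect to the $l$-th coordinate of $w_i$ is $(b_i\,\partial F/\partial x_l)^\lambda.$ The maps $c\mapsto\lambda(b_ic)$ span $\Lambda_q.$ So at a critical point $w$ of $F^\lambda,$ all the $(\partial F/\partial x_l)^{\lambda_i}$ vanish, and \eqref{eq:artin} shows that $\pi(w)$ is a critical point of $F.$ All fibers of $\pi$ over $\ol K$ have dimension $(r-1)n,$ and (3) follows.
\end{proof}

\subsection{Birch rank and radicals of ideals}
A form in an ideal generated by $N$ forms of lower positive degree has Birch rank at most $2N.$ We need nearly the same bound for the radical of such an ideal.

We use the estimate of Hooley and Katz \cite{Hooley}; see \cite[Introduction]{GL} for a version with explicit constants. It states that a hypersurface of degree $d$ in $\P^{D+1}$ over $\F_q,$ whose singular locus has dimension at most $\delta$ with $-1\le\delta\le D-2,$ has $|\P^D(\F_q)|+O_{D,d}(q^{(D+\delta+1)/2})$ rational points. Consequently, if $G$ is a form of degree $d$ in $n$ variables over $\F_q$ with $\brk(G)\ge b\ge3,$ then
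\begin{equation}\label{eq:HK}
|\{x\in\F_q^n:G(x)=0\}|=q^{n-1}+O_{n,d}(q^{n-b/2}).
\end{equation}

\begin{lemma}\label{lem:radical}
Let $F,g_1,\ldots,g_N$ be forms over an algebraically closed field of positive characteristic, with $0<\deg g_i<\deg F.$ If $F$ vanishes on $Z=Z(g_1,\ldots,g_N),$ then $\brk(F)\le2N+2.$
\end{lemma}

\begin{proof}
For fixed degrees and number $n$ of variables, this is a first-order statement about the field. The theory of algebraically closed fields of characteristic $p$ is complete, so we may assume that the forms are defined over a finite field. Let $\F_q$ run over its finite extensions. We may also assume that $b=\brk(F)\ge3.$

For $\mu\in\F_q^N,$ the homogenization of $P_\mu=F+\sum\mu_ig_i-1$ restricts to $F$ on the hyperplane at infinity. By claim \ref{basic}(1) it has Birch rank at least $b.$ Apply \eqref{eq:HK} to it and to $F,$ subtract, and divide by $q-1.$ We find that $P_\mu$ has $q^{n-1}+O(q^{n-b/2})$ zeros in $\F_q^n,$ uniformly in $\mu.$

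A point $x\notin Z$ is a zero of $P_\mu$ for exactly $q^{N-1}$ values of $\mu,$ while $P_\mu(x)=-1$ for $x\in Z.$ Summing over $\mu$ gives
\[
q^{N-1}\big(q^n-|Z(\F_q)|\big)=q^{N+n-1}+O(q^{N+n-b/2}),
\]
so $|Z(\F_q)|=O(q^{n+1-b/2}).$ Since $\dim Z\ge n-N,$ the Lang--Weil estimate gives $|Z(\F_q)|\gg q^{n-N}$ for infinitely many $q.$ Hence $b\le2N+2.$
\end{proof}

\section{Proof of proposition \ref{prop:section}}

Put $e=k/q_k.$ This integer is invertible in $K,$ and $\gamma(ay)=a^e\gamma(y).$ The set $T(L)$ contains $0,$ is stable under scalars, and shrinks as $L$ grows. We will repeatedly use the following fact. If $P\subset T(L)$ is a linear subspace, $x\in P$ and $y\in T(L+P),$ then
\begin{equation}\label{eq:add}
x+y\in T(L)\qquad\text{and}\qquad\gamma(x+y)=\gamma(x)+\gamma(y).
\end{equation}
Indeed, for $g\in\ul g,$ $z\in L$ and $a\in K$ we have $g(z+ax+ay)=g(z)+g(ax)+g(ay),$ and both assertions follow by comparing with the case $z=0.$

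The next lemma is classical.

\begin{lemma}\label{lem:waring}
Every element of $K$ is a sum of $e$-th powers.
\end{lemma}

\begin{proof}
The set $\Sigma$ of such sums is infinite and closed under addition and multiplication. It contains $-1$ because $\phi_k$ is finite and $e\mid k.$ It is a field, since $a^{-1}=a^{e-1}(a^{-1})^e.$ For $a\in K,$ the polynomial $(t+a)^e$ maps $\Sigma$ to $\Sigma.$ By interpolation its coefficient $ea$ lies in $\Sigma,$ and so does $a.$
\end{proof}

We now carry out the modification of a plane described in section 2.

\begin{lemma}\label{lem:plane}
Let $L\subset V$ and $M\subset K^{rS}$ be subspaces, let $x\in T(L),$ and suppose that $c=\gamma(x)\notin M.$ Then there is a subspace $P\subset T(L)$ of dimension at most two with one of the following properties.
\begin{enumerate}
\item[(I)] There are $v,u\in P$ and a polynomial map $\epsilon:K\to M$ such that $\gamma(v+tu)=tc+\epsilon(t)$ for all $t\in K.$
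\item[(II)] There is $x'\in P$ with $\gamma(x')\in(M+Kc)\setminus M$ such that $\gamma(x')+\gamma(y)\notin M$ for all $y\in T(L+P).$
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that no such subspace has property (II). Call a binary form $\Psi$ of degree $e$ over $K$ \emph{realizable} if
\[
\gamma(\iota(\xi))=\Psi(\xi)c+\epsilon(\xi)\qquad(\xi\in K^2)
\]
for some linear map $\iota:K^2\to V$ with image in $T(L)$ and some polynomial map $\epsilon:K^2\to M.$ For a linear form $\ell,$ the map $\xi\mapsto\ell(\xi)x$ realizes $\ell^e.$ It suffices to realize $\xi_1^{e-1}\xi_2,$ since (I) then holds with $v=\iota(1,0)$ and $u=\iota(0,1).$

Let $\Psi\ne0$ be realized by $\iota,$ with image $P.$ Let $\ell$ be a linear form and let $\eta\in K^2$ satisfy $\Psi(\eta)\ne0.$ Since (II) fails for $x'=\iota(\eta),$ there is $y\in T(L+P)$ with $\gamma(y)\equiv-\Psi(\eta)c$ modulo $M.$ By \eqref{eq:add}, the map $\xi\mapsto\iota(\xi)+\ell(\xi)y$ shows that
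\begin{equation}\label{eq:move}
\Psi-\Psi(\eta)\ell^e\text{ is realizable.}
\end{equation}

We deduce that every nonzero form $\Psi'=\Psi+a\ell^e,$ with $a\in K$ and $\ell\ne0,$ is realizable. Suppose first that $\ell\nmid\Psi,$ and take $\eta\ne0$ with $\ell(\eta)=0.$ Adding multiples of $\ell^e$ does not change the value $\Psi(\eta)\ne0.$ By lemma \ref{lem:waring} we can write $-a/\Psi(\eta)=\sum a_i^e,$ and we apply \eqref{eq:move} with each of the linear forms $a_i\ell$ in turn. If instead $\ell\mid\Psi,$ choose a nonzero linear form $\ell'\nmid\Psi\Psi'.$ It is not proportional to $\ell,$ and the case just treated applies to each step of
\[
\Psi\ \longrightarrow\ \Psi+(\ell')^e\ \longrightarrow\ \Psi'+(\ell')^e\ \longrightarrow\ \Psi'.
\]

Finally, $e\xi_1^{e-1}\xi_2$ is the coefficient of $t$ in $(\xi_1+t\xi_2)^e.$ By interpolation, we can write $\xi_1^{e-1}\xi_2=\sum_{i=1}^Na_i\ell_i^e.$ Take $N$ minimal, so that no nonempty partial sum vanishes. Starting from $\ell_1^e,$ we realize $a_1\ell_1^e$ and then each partial sum in turn.
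\end{proof}

\begin{proof}[Proof of proposition \ref{prop:section}]
Call a pair of subspaces $W\subset T(A),$ $M\subset K^{rS}$ \emph{admissible} if there is a polynomial map $\sigma:M\to W$ with $\gamma\circ\sigma=\mathrm{id}_M.$ View $K^{rS}$ as $S$ blocks of length $r,$ one for each $g_j,$ and let $H_j$ be the subspace supported on the first $j$ blocks. We show by induction on $j$ that there is an admissible pair with $\dim W\le2\phi_kj$ and
\begin{equation}\label{eq:stage}
\gamma(T(A+W))\cap(M+H_j)\subset M.
\end{equation}
The pair $(0,0)$ works for $j=0,$ and the case $j=S$ is the proposition.

Let $(W,M)$ work for $j-1.$ Starting from $(W_1,M_1)=(W,M),$ we construct admissible pairs $(W_i,M_i)$ with $M\subset M_i\subset M+H_j.$ Write $T_i=T(A+W_i).$ If $(W_i,M_i)$ satisfies \eqref{eq:stage}, we stop. Otherwise there is $x\in T_i$ with $c=\gamma(x)\in(M+H_j)\setminus M_i.$ Apply lemma \ref{lem:plane} to $A+W_i,$ $M_i$ and $x$ to get $P_i\subset T_i.$ Put $W_{i+1}=W_i+P_i,$ which lies in $T(A)$ by \eqref{eq:add}. There are two types of step.
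\begin{itemize}
\item If $P_i$ has property (I), put $x_i=v+u$ and $M_{i+1}=M_i\oplus Kc.$ The new pair is admissible: if $\sigma_i$ is the map for $(W_i,M_i),$ then by \eqref{eq:add} we may take
\[
\sigma_{i+1}(\mu+tc)=\sigma_i(\mu-\epsilon(t))+v+tu\qquad(\mu\in M_i,\ t\in K).
\]
\item Otherwise $P_i$ has property (II). Put $x_i=x'$ and $M_{i+1}=M_i.$
\end{itemize}
In both cases $c_i=\gamma(x_i)$ lies in $(M+H_j)\setminus M_i.$ After a step of type (I) we have $c_i\in M_{i+1}.$

It remains to show that there are at most $\phi_k$ steps. Suppose that $\phi_k+1$ steps are performed. Modulo $M+H_{j-1},$ the vector $c_i$ is congruent to one supported on the $j$-th block, with entries $(\lambda_1(\theta_i),\ldots,\lambda_r(\theta_i))$ for some $\theta_i\in K.$ Choose $a_1,\ldots,a_{\phi_k+1}\in K,$ not all zero, with $\sum\theta_ia_i^k=0.$ Then $\sum a_i^ec_i\in M+H_{j-1}.$ By \eqref{eq:add} and downward induction on $i,$
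\[
y_i:=\sum_{l\ge i}a_lx_l\in T_i\qquad\text{and}\qquad\gamma(y_i)=\sum_{l\ge i}a_l^ec_l.
\]
Applying \eqref{eq:stage} for $j-1$ to $y_1,$ we obtain
\begin{equation}\label{eq:relation}
\sum_ia_i^ec_i\in M.
\end{equation}

If all steps with $a_i\ne0$ have type (I), then \eqref{eq:relation} gives $c_i\in M_i$ for the last of them, which is false. Otherwise let $i$ be the first step of type (II) with $a_i\ne0,$ and rescale so that $a_i=1.$ The earlier terms of \eqref{eq:relation} lie in $M_i,$ so $\gamma(x_i)+\gamma(y_{i+1})\in M_i.$ As $y_{i+1}\in T(A+W_i+P_i),$ this contradicts property (II).
\end{proof}

\section{Proof of proposition \ref{prop:nonvanishing}}

We construct a map from a linear subspace $U$ of small codimension to the $K$-points of $Z(\ul g).$ We then show that this map is a translation modulo an ideal with few generators.

\subsection{A map to the rational zeros}
Put $\ul g^{(d-1)}=\ul g.$ For $k=d-1,\ldots,2,$ suppose that $\ul g^{(k)}$ has size $(k,S_k),$ and let $\gamma_k$ be its value map. Proposition \ref{prop:section} with $A=0$ gives $W_k,M_k,\sigma_k.$ By lemma \ref{lem:count}, $T(W_k)$ is the set of $K$-zeros of a system $\ul g^{(k-1)}$ of size $(k-1,S_{k-1}).$ Composing with a linear projection onto $M_k,$ we regard $\sigma_k$ as a polynomial map on the whole target of $\gamma_k.$ By \eqref{eq:add}, the map
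\[
y\mapsto y+\sigma_k(-\gamma_k(y))
\]
sends $K$-zeros of $\ul g^{(k-1)}$ to $K$-zeros of $\ul g^{(k)}.$

The last system $\ul g^{(1)}$ defines a subspace $U\subset V$ of codimension at most $S_1.$ Define maps $\rho_k:U\to V$ by
\[
\rho_1(y)=y,\qquad\rho_k(y)=\rho_{k-1}(y)+\sigma_k\big(-\gamma_k(\rho_{k-1}(y))\big),
\]
and put $v_k=\rho_k(0).$ The image of $\rho_{d-1}$ consists of $K$-zeros of $\ul g,$ so
\begin{equation}\label{eq:vanish}
\lambda\circ F\circ\rho_{d-1}=0.
\end{equation}

For each $2\le k\le d-1$ and each form $g$ of degree $k$ in $\ul g^{(k)},$ take the homogeneous components of positive degree of the polynomial $y\mapsto g(y+v_{k-1})$ on $U.$ Let $\ul h$ be the collection of all these forms and let $N$ be their number. Put $Q_1=1$ and $Q_k=q_2\cdots q_k.$ We claim that
\begin{equation}\label{eq:few}
[K:K^{Q_d}]\,N<S_1.
\end{equation}
For $d=2$ we have $N=0.$ For $d\ge3$ we have $S_{k-1}\ge16S_k$ when $2\le k\le d-1,$ so $N\le\sum_{k=2}^{d-1}kS_k\le3S_2.$ By \eqref{eq:degree},
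\[
[K:K^{Q_d}]=\prod_{k=2}^d[K:K^{q_k}]\le\phi_2\cdots\phi_d\le\phi_2S_2/2.
\]
The product of these bounds is less than $(2\phi_2+2)S_2^2=S_1.$

\subsection{An ideal containing $\lambda\circ F$}
In small characteristic the $\rho_k$ need not be polynomial, so we enlarge the ring of functions. For $Q\mid Q_d,$ let $\cR_Q$ be the $K$-algebra of functions $U\to K$ generated by the $\mu\circ\ell,$ with $\mu\in\Lambda_Q$ and $\ell$ a linear form on $U.$ The bijection $\pi$ of section 4 identifies $\cR_Q$ with a polynomial ring in $[K:K^Q]\dim U$ variables, in which these generators have degree one. Let $J_Q\subset\cR_Q$ be the ideal generated by the $\mu\circ h,$ with $\mu\in\Lambda_Q$ and $h\in\ul h.$ By lemma \ref{lem:scalars}(1), it is generated by $[K:K^Q]N$ forms of positive degrees less than $d.$ When $Q=1$ these are just the usual polynomial ring and the ideal $(\ul h).$

Suppose that $qQ\mid Q_d$ and $\mu\in\Lambda_q.$ Then $\mu\circ\Lambda_Q\subset\Lambda_{qQ},$ and \eqref{eq:expand} gives
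\[
\mu(cc')=\sum_{i,j}\mu(b_ib_j)\lambda_i(c)\lambda_j(c').
\]
It follows that composition with $\mu$ maps $\cR_Q$ into $\cR_{qQ}$ and $J_Q$ into $J_{qQ}.$ By \eqref{eq:expand} again, $\cR_Q\subset\cR_{qQ}$ and $J_Q\subset J_{qQ}.$ This inclusion of rings multiplies degrees by $q.$

\begin{lemma}\label{lem:ideal}
The function $\lambda\circ F|_U$ lies in $J_{Q_d}.$
\end{lemma}

\begin{proof}
We show by induction on $k$ that the coordinates of $\rho_k(y)-y-v_k$ lie in $J_{Q_k}.$ This is clear for $k=1.$ Suppose it holds for $k-1,$ and let $g\in\ul g^{(k)}$ have degree $k.$ By the definition of $\ul h,$
\[
g(\rho_{k-1}(y))\equiv g(y+v_{k-1})\equiv g(v_{k-1})\pmod{J_{Q_{k-1}}}.
\]
Applying elements of $\Lambda_{q_k}$ gives $\gamma_k(\rho_{k-1}(y))\equiv\gamma_k(v_{k-1})$ modulo $J_{Q_k}.$ Since $\sigma_k$ is polynomial,
\[
\rho_k(y)\equiv y+v_{k-1}+\sigma_k(-\gamma_k(v_{k-1}))=y+v_k\pmod{J_{Q_k}},
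\]
which completes the induction.

Thus $F(\rho_{d-1}(y))\equiv F(y+v_{d-1})$ modulo $J_{Q_{d-1}}.$ Applying $\lambda$ and using \eqref{eq:vanish}, we see that $\lambda(F(y+v_{d-1}))$ lies in $J_{Q_d}.$ This ideal is homogeneous, and the component of degree $dQ_{d-1}$ of that function is $\lambda(F(y)).$
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:nonvanishing}]
If $\ch K=0$ or $\ch K>d,$ then $Q_d=1,$ and lemma \ref{lem:ideal} says that $F|_U\in(\ul h).$ Adding the linear equations of $U$ gives $\str(F)\le N+S_1\le2S_1,$ and hence $\brk(F)\le4S_1.$

Now suppose that $0<\ch K\le d.$ Write $q=q_d$ and $Q=Q_{d-1},$ and let $w_j$ be the variables of $\cR_q.$ By lemma \ref{lem:scalars}, we have $\lambda\circ F|_U=H(w)$ for a form $H$ of degree $d$ with $\brk(H)\ge\brk(F|_U).$

Let $b'_l$ be a basis of $K$ over $K^Q,$ with associated maps $\lambda'_l\in\Lambda_Q.$ The products $b_i(b'_l)^q$ form a basis of $K$ over $K^{qQ},$ with associated maps $\lambda'_l\circ\lambda_i.$ So we may take $z_{lj}=\lambda'_l\circ w_j$ as the variables of $\cR_{Q_d}.$ In $\ol K[z]$ we have
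\[
w_j=\sum_lb'_lz_{lj}^Q=L_j(z)^Q,
\]
where the $L_j$ are linearly independent linear forms. Therefore $H(w)=\widetilde H(L(z))^Q,$ where $\widetilde H$ is obtained by taking $Q$-th roots of the coefficients of $H.$

The form $\widetilde H\circ L$ has degree $d$ and the same Birch rank as $H.$ By lemma \ref{lem:ideal} it vanishes on the zero locus of $J_{Q_d}.$ By \eqref{eq:few}, this locus is defined by at most $S_1-1$ forms of degree less than $d.$ Lemma \ref{lem:radical} now gives $\brk(F|_U)\le\brk(H)\le2S_1,$ and claim \ref{basic}(1) gives $\brk(F)\le4S_1.$
\end{proof}

\section{Proof of proposition \ref{prop:general}}

We control the Birch rank of derivatives by restricting to a diagonal, as in \cite[Lemmas 4.2 and 5.1]{Lampert}.

\begin{proof}[Proof of proposition \ref{prop:general}]
Write $x$ for the new vector $x_j,$ which we allow to range over $\ol K^n.$ Fix $1\le i\le d-1.$ Consider a nontrivial linear combination of the $\partial^\alpha f_a$ with $|\alpha|=i,$ including $\cL$ when $i=d-1.$ It has at most $R$ coefficients, and it can be written as
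\[
\Phi(x,y)=\sum_{k=0}^i(\partial_x^kF_k)(y).
\]
Here $F_k$ is a combination of derivatives of order $i-k$ along $x_0,\ldots,x_{j-1},$ and the term from $\cL$ is included in $F_0.$ Call $x$ \emph{bad} for this combination if
\begin{equation}\label{eq:bad}
\dim(y:\nabla_y\Phi(x,y)=0)\ge n-(d-1-i)\Delta.
\end{equation}
For $i=d-1$ this says that the linear form $\Phi(x,\cdot)$ is zero. Thus the extended tuple is $\cL$-general unless $x$ is bad for some $i$ and some combination.

Let $k$ be the largest index for which the combination $F_k$ is nontrivial. If $k=0,$ then no $x$ is bad, by hypothesis. Otherwise $F_k$ has degree $D=d-i+k\ge2$ and
\[
\brk(F_k)>(d-1-i+k)\Delta\ge(d-i)\Delta.
\]
Let $\Sigma\subset\A^{2n}$ be defined by $\nabla_y\Phi=0,$ and let $\Sigma'$ be the cone defined by the terms of top degree, $(\partial_x^k\nabla F_k)(y)=0.$ The points at infinity of $\Sigma$ lie in the projectivization of $\Sigma',$ so $\dim\Sigma\le\dim\Sigma'.$ By Euler's formula, on the diagonal $x=y$ the equations of $\Sigma'$ become
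\[
(D-1)(D-2)\cdots(D-k)\,\nabla F_k(y)=0.
\]
The scalar is nonzero, by our assumption on the characteristic. Since $\Sigma'$ is a cone and the diagonal has codimension $n,$ we get
\[
\dim\Sigma\le\dim\Sigma'\le2n-\brk(F_k)<2n-(d-i)\Delta.
\]
Comparing with \eqref{eq:bad}, the bad $x$ for this combination form a set of dimension less than $n-\Delta.$

Now let the coefficients vary in projective space, and let $i$ vary. The set of all bad $x$ is constructible, of dimension less than $n-\Delta+R\le n-\nu(R).$ It is stable under multiplication by nonzero scalars, so its closure is the required cone.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDS}
A.~Bik, J.~Draisma and A.~Snowden, \emph{Two improvements in Brauer's theorem on forms}, arXiv:2401.02067.

\bibitem{Brauer}
R.~Brauer, \emph{A note on systems of homogeneous algebraic equations}, Bull. Amer. Math. Soc. \textbf{51} (1945), 749--755.

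\bibitem{DW}
R.~Dietmann and T.~D.~Wooley, \emph{Systems of cubic forms: Semistability, minimal models and local solubility}, arXiv:2612.43720.

\bibitem{GL}
S.~R.~Ghorpade and G.~Lachaud, \emph{\'Etale cohomology, Lefschetz theorems and number of points of singular varieties over finite fields}, Mosc. Math. J. \textbf{2} (2002), 589--631; corrected version, arXiv:0808.2169.

\bibitem{HL}
M.~Hase-Liu, \emph{Birch's theorem over function fields with quadratically many variables}, arXiv:2608.27285.

\bibitem{Hooley}
C.~Hooley, \emph{On the number of points on a complete intersection over a finite field}, with an appendix by N.~M.~Katz, J. Number Theory \textbf{38} (1991), 338--358.

\bibitem{Lampert}
A.~Lampert, \emph{Density of solutions for systems of forms}, arXiv:2507.11514.

\bibitem{LSZ}
A.~Lampert, A.~Snowden and T.~Ziegler, \emph{Polynomial bounds for Birch's theorem}, arXiv:2512.00697.

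\bibitem{Lang}
S.~Lang, \emph{On quasi algebraic closure}, Ann. of Math. (2) \textbf{55} (1952), 373--390.

\bibitem{LS}
D.~B.~Leep and W.~M.~Schmidt, \emph{Systems of homogeneous equations}, Invent. Math. \textbf{71} (1983), 539--549.

\bibitem{Nagata}
M.~Nagata, \emph{Note on a paper of Lang concerning quasi algebraic closure}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. \textbf{30} (1957), 237--241.

\bibitem{Skinner}
C.~M.~Skinner, \emph{Forms over number fields and weak approximation}, Compositio Math. \textbf{106} (1997), 11--29.

\bibitem{Wooley}
T.~D.~Wooley, \emph{On the local solubility of Diophantine systems}, Compositio Math. \textbf{111} (1998), 149--165.

\end{thebibliography}

\end{document}
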